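\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\A}{\mathfrak a}
\newcommand{\G}{\mathfrak g}
\newcommand{\zz}{\mathfrak z}
\newcommand{\pa}{\partial}
\newcommand{\vac}{\mathbf 1}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Quantum current algebras at arbitrary level]{Representations of quantum current algebras in higher genus at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any simple Lie algebra and any curve with a meromorphic differential, we prove that the quantum current algebra and the classical one have isomorphic categories of smooth representations. This holds at every level, including the critical one. In the simply laced case we also give closed free field formulas at level one.
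\end{abstract}

\maketitle

\section{Introduction}

Drinfeld attached a Manin pair to a simple Lie algebra $\A$ and a curve with a meromorphic differential $\omega$, and asked for its quantization \cite{D90}. The answer is a quantum current algebra $U_\hbar(\G)$, constructed by Enriquez and Rubtsov for $\A=\mathfrak{sl}_2$ \cite{ER97,ER99} and by Enriquez in general \cite{E03}. In genus zero one recovers Yangian doubles and quantum affine algebras.

Much is known about representations in genus zero. The Frenkel--Kac construction \cite{FK} was extended to quantum affine algebras in \cite{FJ} and to Yangian doubles of simply laced type in \cite{GRW,KL2}. Free field modules of general level for Yangian doubles of type $A$ appear in \cite{Kon,HZD}, and universal vacuum modules for all types in \cite{KL1}. For quantized Kac--Moody algebras, Etingof and Kazhdan proved that the category $\mathcal O$ is equivalent to the classical one \cite{EK}. Their theorem concerns the Drinfeld--Jimbo presentation, which is not available for a general curve.

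In higher genus, level zero representations were found in \cite{ER97}, and central elements for $\mathfrak{sl}_2$ at the critical level in \cite{EF}. The closest work to ours is that of Enriquez, Pakuliak and Rubtsov \cite{EPR}. They quantize the basic representations under three assumptions: $\A=\mathfrak{sl}_2$, the level is one, and the divisor of $\omega$ is supported at a single point.

In this paper we remove all three assumptions and determine all smooth representations. We show that smooth $U_\hbar(\G)$-modules are the same as smooth modules over the classical current algebra $\G$ with coefficients in $\CC[[\hbar]]$ (Theorem \ref{main}). In particular, every smooth $\G$-module has a quantization. Up to an explicit Cartan factor, the quantum currents are expressed through the classical ones by universal formulas, which are polynomial in the level at each order in $\hbar$ and do not depend on the curve.

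The first step is to multiply the currents by exponentials of Cartan currents so that they become local. Such dressings were used in \cite{ER97}, and are formalized for vertex algebras in \cite{JKLT}. Kong \cite{Ko} uses them to relate the quantum vertex algebras of Yangian doubles and of quantum affine algebras, and to present these as quotients of twisted graded vertex algebras. Our main step is to prove that the local currents generate exactly the undeformed affine vertex algebra. Its first order deformations preserving the grading were computed in \cite{KQ}; here $\hbar$ has nonzero degree, and the difficulty lies at the critical level. We overcome it using \cite{EK} and a theorem of Frenkel and Gaitsgory \cite{FG}.

Section 2 treats Green kernels and local fields on a curve. Section 3 recalls the algebra $U_\hbar(\G)$ and reformulates its Serre relations. The main theorem is stated and proved in Section 4. Section 5 gives its consequences and explicit basic representations. Some remaining questions are listed in the conclusion.

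\section{Green kernels, local fields and the functions $q_{ij}(z,w)$}

\subsection{Notations and conventions}
Let $\Sigma$ be a compact connected Riemann surface, $\omega\ne0$ a meromorphic differential, and $S$ any nonempty finite set containing its zeros and poles. Let $\cK=\bigoplus_{s\in S}\CC((z_s))$ be the sum of the local fields, with the form $\langle\varphi,\psi\rangle=\sum_s\on{res}_s(\varphi\psi\omega)$ and the derivation $\pa\varphi=d\varphi/\omega$. The functions regular outside $S$ form a Lagrangian subspace $R\subset\cK$, stable under $\pa$. Fix a Lagrangian complement $\Lambda$ commensurable with $\bigoplus_s\CC[[z_s]]$, and dual bases $r^\mu$, $\lambda_\mu$ of $R$ and $\Lambda$ with $\lambda_\mu\to0$. The Green kernel and the delta function are
$$
G(z,w)=\sum_\mu r^\mu(z)\lambda_\mu(w),\qquad \delta(z,w)=G(z,w)+G(w,z).
$$
We have $(\pa_z+\pa_w)\delta=0$. Put $q=e^\hbar$.

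For a vector space $M$, let $M((z_1,\dots,z_p))$ be the direct sum over $S^p$ of the spaces $M[[z_1,\dots,z_p]][z_1^{-1},\dots,z_p^{-1}]$ of series in the local coordinates. Its elements are called \emph{regular}. Iterated series $M((z))((w))$ are defined likewise. If $M$ is a topologically free $\CC[[\hbar]]$-module, these spaces and all finiteness conditions are understood modulo each power of $\hbar$.

When $z$ is used as a function, it denotes the element $(z_s+\text{const}_s)_{s\in S}$ of $\cK$, with pairwise distinct constants. Then $\pa z$ is invertible, and $z-w$ is invertible on the components of $\CC((z,w))$ with $s\neq t$. A regular series which vanishes at $w=q^{c\pa}z$ is divisible by $q^{c\pa}z-w$. This is clear for $c=0$, and the general case follows by applying $q^{c\pa_z}$.

Let $\A$ be a simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, Cartan matrix $(a_{ij})$ and dual Coxeter number $h^\vee$. Normalize the invariant form so that long roots have square $2$, and put $d_{ij}=(\alpha_i,\alpha_j)/2$. Choose simple root vectors $\bar e_i,\bar f_i$ with $(\bar e_i,\bar f_i)=1$, and put $\bar h_i=[\bar e_i,\bar f_i]$.

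\subsection{Local fields}
Call $X\in M((z))((w))$ \emph{meromorphic} if $(z-w)^NX$ is regular for some $N$. Dividing this regular series by $(z-w)^N$ in $M((w))((z))$ gives a second expansion $X'$, and we write $X\sim X'$. The \emph{germ} of $X$ is
$$
X^\natural=(e^{x\pa}w-w)^{-N}\big((z-w)^NX\big)\big|_{z=e^{x\pa}w}
=\sum_{p}X_p(w)x^{-p-1}\in M((w))((x)).
$$
We have
\begin{equation}\label{jump}
X-X'=\sum_{p\ge0}X_p(w)\,\pa_w^p\delta(z,w)/p!.
\end{equation}
Indeed, the pairing of the left side with $\varphi(z)$ is $\on{res}_{z=w}(X\varphi\,\omega)$, and the substitution $z=e^{x\pa}w$ turns $\omega$ into $dx$. In particular $X$ is regular if and only if $X^\natural$ has no polar part. The polar part $1/(x-c\hbar)$, always expanded in powers of $\hbar$, corresponds to $q^{c\pa_w}\delta(z,w)$.

A \emph{field} on $M$ is a linear map $u(z):M\to M((z))$. Two fields are \emph{local} if $(z-w)^N[u(z),v(w)]=0$ for some $N$. In that case we put
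$$
Y(u,x)v=\sum_p u_{(p)}v\;x^{-p-1}=\big(u(z)v(w)\big)^\natural .
$$
This is Li's $\phi$-coordinated product \cite{Li}, taken at several points at once.

\begin{lemma}\label{fields}
Pairwise local fields generate a vertex algebra of pairwise local fields, with vacuum $\vac=\on{id}$ and translation operator $\pa$. The series $Y(u_1,x_1)\cdots Y(u_m,x_m)v$ is obtained from $u_1(z_1)\cdots u_m(z_m)v(w)$ by clearing denominators, substituting $z_a=e^{x_a\pa}w$, and dividing back.
\end{lemma}

\begin{proof}
For large $N$, the series $\prod_{a<b}(z_a-z_b)^N\,u_1(z_1)u_2(z_2)v(z_3)$ does not depend on the order of the three fields, so it is regular. Substituting $z_1=e^{x\pa}z_2$ shows that the coefficients of $Y(u_1,x)u_2$ are local with $v$. The last assertion follows by substituting one variable at a time. Now $e^{x_1\pa}w-e^{x_2\pa}w$ is $x_1-x_2$ times a unit of $\cK[[x_1,x_2]]$. Hence $Y(u_1,x_1)Y(u_2,x_2)v$, $Y(u_2,x_2)Y(u_1,x_1)v$ and $Y(Y(u_1,x_1-x_2)u_2,x_2)v$ are the three expansions of one power series divided by a power of $x_1x_2(x_1-x_2)$. This is the Jacobi identity. The vacuum axioms are clear.
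\end{proof}

An \emph{action} of a vertex algebra on $M$ will mean a morphism $u\mapsto u(z)$ into a vertex algebra of this kind.

\subsection{The functions $q_{ij}(z,w)$}
Put $T_{ij}=(q^{d_{ij}\pa}-q^{-d_{ij}\pa})/(\hbar\pa)$. As in \cite{E03,EPR}, choose $\tau_{ij}\in R^{\otimes2}[[\hbar]]$ with
$\tau_{ij}+\tau_{ji}^{(21)}+\sum_\mu r^\mu\otimes(T_{ij}\lambda_\mu)_R=0$, where $(\ )_R$ is the projection along $\Lambda$. Put $U_{ij}\lambda=\langle\tau_{ij},\on{id}\otimes\lambda\rangle$ and
$$
\ell_{ij}(z,w)=\sum_\mu\big((T_{ij}+U_{ij})\lambda_\mu\big)(z)\,r^\mu(w),\qquad q_{ij}(z,w)=e^{\hbar\ell_{ij}(z,w)}.
$$
Since $T_{ij}$ is self-adjoint and preserves $R[[\hbar]]$,
\begin{equation}\label{ell}
\ell_{ij}\in\CC((w))((z))[[\hbar]],\qquad \ell_{ij}(z,w)+\ell_{ji}(w,z)=T_{ij}\delta(z,w).
\end{equation}
In particular $q_{ji}(w,z)\sim q_{ij}(z,w)^{-1}$. Let $\Lambda_\hbar\subset\cK^I[[\hbar]]$ be the image of $\Lambda^I[[\hbar]]$ under the matrix $(T_{ij}+U_{ij})$. The matrix $(d_{ij})$ is invertible, so we have a topological direct sum
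\begin{equation}\label{split}
\cK^I[[\hbar]]=\Lambda_\hbar\oplus R^I[[\hbar]].
\end{equation}

We shall use the following elements of $\CC[x^{\pm1}][[\hbar]]$:
$$
t_{ij}(x)=\frac1\hbar\log\frac{x+d_{ij}\hbar}{x-d_{ij}\hbar},\qquad
g_{ij}(x)=e^{-\hbar t_{ij}(x)/2},\qquad
s_{ij}(x)=(x+d_{ij}\hbar)\,g_{ij}(x).
$$
Thus $s_{ij}(x)^2=x^2-d_{ij}^2\hbar^2$.

\begin{lemma}\label{kernels}
Assume only \eqref{ell}. Then $\ell_{ji}(w,z)^\natural=t_{ij}(x)+\rho_{ij}(w,x)$ with $\rho_{ij}\in\cK[[x,\hbar]]$, and
\begin{equation}\label{rho}
\rho_{ii}(e^{x\pa}w,-x)=-\rho_{ii}(w,x),\qquad \rho_{ii}(w,0)=0.
\end{equation}
There are regular series $\pi_{ij}(z,w)$, equal to $q^{d_{ij}\pa}z-w$ times a regular series $1+O(\hbar)$, such that $\pi_{ij}(z,w)q_{ij}(z,w)=-\pi_{ji}(w,z)$.
\end{lemma}

\begin{proof}
We have $T_{ij}\delta=\int_{-d_{ij}}^{d_{ij}}q^{c\pa_w}\delta\,dc$, so \eqref{jump} gives the polar part $t_{ij}$. Formula \eqref{rho} holds because $\ell_{ii}(w,z)\sim-\ell_{ii}(z,w)$ and $t_{ii}$ is odd. The meromorphic series
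$$
\iota_{ij}(z,w)=q_{ji}(w,z)\,\frac{z-q^{d_{ij}\pa}w}{q^{d_{ij}\pa}z-w}=1+O(\hbar)
$$
has a germ without polar part, so it is regular. Also $\iota_{ij}(z,w)\iota_{ji}(w,z)=1$. Take $\pi_{ij}=\iota_{ij}^{1/2}\cdot(q^{d_{ij}\pa}z-w)$.
\end{proof}

\section{The quantum current algebra of a curve}

\subsection{Relations and smooth modules}
The classical current algebra is $\G=(\A\otimes\cK)\oplus\CC K$. Its generating series satisfy
$$
[\xi(z),\eta(w)]=[\xi,\eta](w)\,\delta(z,w)+K(\xi,\eta)\,\pa_w\delta(z,w)\qquad(\xi,\eta\in\A).
$$

The algebra $U_\hbar(\G)$ has a central generator $K$ and generators $h_i^+[r]$, $h_i^-[\lambda]$, $e_i[\varphi]$, $f_i[\varphi]$, linear in $r\in R$, $\lambda\in\Lambda$, $\varphi\in\cK$. Define $e_i(z)$ by $e_i[\varphi]=\langle e_i(z),\varphi\rangle$, define $f_i(z)$ likewise, and put
$$
A_i^+(z)=\sum_{j,\mu}h_j^+[r^\mu]\big((T_{ij}+U_{ij})\lambda_\mu\big)(z),\qquad
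A_i^-(z)=\sum_\mu h_i^-[\lambda_\mu]r^\mu(z).
$$
Let $K_i^\pm(z)=e^{\hbar A_i^\pm(z)}$ and $\sigma=q^{-K\pa}$. The relations are
\begin{gather}
\begin{gathered}
{[A_i^+(z),A_j^+(w)]}=0,\qquad [A_i^+(z),A_j^-(w)]=\frac{1-\sigma_w}\hbar\,\ell_{ij}(z,w),\\
[A_i^-(z),A_j^-(w)]=\frac{\sigma_z\sigma_w-1}\hbar\,\ell_{ij}(z,w),
\end{gathered}\label{AA}\\
[A_i^+(z),e_j(w)]=\ell_{ij}(z,w)e_j(w),\qquad [A_i^-(z),e_j(w)]=\big(\sigma_z\ell_{ji}(w,z)\big)e_j(w),\label{Ae}\\
[A_i^+(z),f_j(w)]=-\ell_{ij}(z,w)f_j(w),\qquad [A_i^-(z),f_j(w)]=-\ell_{ji}(w,z)f_j(w),\label{Af}\\
\begin{gathered}
\pi_{ij}(z,w)e_i(z)e_j(w)=-\pi_{ji}(w,z)e_j(w)e_i(z),\\
\pi_{ji}(w,z)f_i(z)f_j(w)=-\pi_{ij}(z,w)f_j(w)f_i(z),
\end{gathered}\label{ee}\\
[e_i(z),f_j(w)]=\frac{\delta_{ij}}\hbar\Big(\delta(z,w)K_i^+(z)-\big(\sigma_w\delta(z,w)\big)K_i^-(w)^{-1}\Big),\label{ef}
\end{gather}
together with the Serre relations \eqref{serre} below. For $\A=\mathfrak{sl}_2$ this is the algebra of \cite{EPR}. We have taken logarithms of the Cartan relations, and written \eqref{ee} in the form verified in the proof of \cite[Theorem 4.1]{EPR}. As there, we do not adjoin a derivation.

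A module $M$ over $\G$ or $U_\hbar(\G)$ is \emph{smooth} if it is topologically free over $\CC[[\hbar]]$ and, for every $v\in M$ and every $n$, the generators send $v$ into $\hbar^nM$ once their argument is close enough to $0$ in $\cK$. It has \emph{level} $k$ if $K$ acts by the scalar $k$. On a smooth $U_\hbar(\G)$-module all generating series are fields, and modulo each power of $\hbar$
\begin{equation}\label{types}
A_i^+(z)\in\on{End}(M)((z)),\qquad A_i^-(z)M\subset M\otimes\cK .
\end{equation}
So all the relations make sense. For any kernels satisfying \eqref{ell}, a \emph{system of currents} will mean a family of fields $A_i^\pm,e_i,f_i$ satisfying the relations and \eqref{types}. All fields and maps below are $\CC[K][[\hbar]]$-linear.

\subsection{The Serre relations}
Fix $i\ne j$, put $m=1-a_{ij}$, and let $\cR=\CC((z_0,\dots,z_m))[[\hbar]]$. Give $z_0$ the colour $j$ and $z_1,\dots,z_m$ the colour $i$. Write $\pi_{ab}$ for $\pi(z_a,z_b)$ with the corresponding colours. For a total order $\prec$ on $\{0,\dots,m\}$, let $e_\prec$ be the product of $e_j(z_0),e_i(z_1),\dots,e_i(z_m)$ in this order, and $f_\prec$ the similar product in the reverse order. Put $\pi_\prec=\on{sgn}(\prec)\prod_{a\prec b}\pi_{ab}$.

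A \emph{Serre system} is a family $C_\prec\in\cR$ such that
\begin{equation}\label{system}
C_\prec=(-1)^p\binom mp+O(\hbar),\qquad \sum_\prec C_\prec/\pi_\prec=0 .
\end{equation}
Here $p$ is the number of indices preceding $0$, and the sum is taken in the total ring of fractions of $\cR$. Serre systems exist by \cite[Theorem 3.1]{E03}. The Serre relations are
\begin{equation}\label{serre}
\sum_\prec C_\prec e_\prec=0,\qquad \sum_\prec C_\prec f_\prec=0 .
\end{equation}

Suppose that fields $e_i$ satisfy \eqref{ee}. Then $\pi_\prec e_\prec$ does not depend on $\prec$. It is therefore regular, and antisymmetric in $z_1,\dots,z_m$. Hence
\begin{equation}\label{Phi}
\pi_\prec e_\prec=\Delta\Phi,\qquad \Delta=\prod_{1\le a<b\le m}(z_a-z_b),
\end{equation}
with $\Phi$ regular and symmetric in $z_1,\dots,z_m$. Let $\Phi_0(z_0)$ be its value at
$$
z_a=q^{c_a\pa}z_0,\qquad c_a=d_{ij}+(a-1)d_{ii}\qquad(1\le a\le m).
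$$
The equation $\Phi_0=0$ is a wheel condition in the sense of Feigin and Odesskii. See \cite{E00} for the case of quantum affine algebras.

\begin{lemma}\label{wheel}
Given \eqref{ee}, the first relation \eqref{serre} is equivalent to $\Phi_0=0$. The same holds for the $f_i$. In particular, smooth modules do not depend on the choice of Serre systems.
\end{lemma}

\begin{proof}
We have $\sum C_\prec e_\prec=\Theta\Phi$, where $\Theta=\sum C_\prec\Delta\pi_\prec^{-1}$ and each $\pi_{ab}^{-1}$ is expanded in $\CC((z_a))((z_b))[[\hbar]]$. Modulo $\hbar$, $\Delta/\pi_\prec$ is an expansion of $\prod_{a\geq1}(z_0-z_a)^{-1}$, so $\Theta$ is a unit times $\prod_{a\geq1}\delta(z_0,z_a)$. Thus $\Theta\Phi_0=0$ if and only if $\Phi_0=0$. It remains to prove that $\Theta\Psi=0$ for each matrix coefficient $\Psi\in\cR$ of $\Phi-\Phi_0$.

Put $\chi_\prec=\prod_{a\prec b}\pi_{ba}$. The only denominators left in $\chi_\prec\Theta$ are the $\pi_{ab}$ with $a\prec b$. So all its terms lie in one ring of iterated Laurent series, and $\chi_\prec\Theta=0$ by \eqref{system}. Let $J\subset\cR[\hbar^{-1}]$ be the ideal generated by the $\chi_\prec$. It suffices to show that $\Psi\in J_{\mathfrak p}$ for every maximal ideal $\mathfrak p$ of $\cR[\hbar^{-1}]$.

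Draw an arrow $a\to b$ when $\pi_{ab}\in\mathfrak p$. If this graph has no oriented cycle, choose an order compatible with it. Then $\chi_\prec$ is a unit at $\mathfrak p$, and we are done.

An arrow $a\to b$ gives $\varphi(z_b)\equiv(q^{d\pa}\varphi)(z_a)$ modulo $\mathfrak p$ for all $\varphi\in\cK[[\hbar]]$, where $d$ is $d_{ii}$ or $d_{ij}$ according to the colours. For $c\ne0$, the element $q^{c\pa}z-z$ is $\hbar$ times a unit. So the numbers $d$ sum to zero along any cycle. Since $d_{ii}>0$ and $2d_{ij}+(m-1)d_{ii}=0$, a simple cycle must pass through all $m+1$ vertices. It is unique, because the shifts $c_a$ are distinct. By its symmetry, $\Psi$ lies in the ideal generated by the $\pi_{ab}$ of this cycle. For an arrow $a\to b$ of the cycle, choose an order compatible with all the other arrows. Then $\chi_\prec$ is $\pi_{ab}$ times a unit at $\mathfrak p$. Hence $\Psi\in J_{\mathfrak p}$.

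For the $f_i$, reverse all products and expansions.
\end{proof}

\subsection{Example: the quantum affine algebra}\label{affine}
Take $\cK=\CC((z))$, $\omega=dz/z$, and
$$
q_{ij}(z,w)=\frac{q^{-d_{ij}}z-w}{z-q^{-d_{ij}}w},
$$
expanded in $z/w$. These kernels satisfy \eqref{ell}, although no splitting \eqref{split} is given. Let $\mathbf U$ be the $\hbar$-adic untwisted quantum affine algebra of $\A$ with parameters $q_i=q^{-d_{ii}/2}$. At level $k$ its central element acts by $\gamma=q^{-k/2}$. Let $x_i^\pm(z),\phi_i(z),\psi_i(z)$ be its Drinfeld currents \cite{D88,Be}, where $\phi_i$ is a series in $z$ and $\psi_i$ is a series in $z^{-1}$. Put
$$
e_i(z)=x_i^+(z),\quad f_i(z)=\frac{q_i^{-1}-q_i}{\hbar}\,x_i^-(\gamma z),\quad
K_i^+(z)=\phi_i(\gamma^{1/2}z),\quad K_i^-(z)=\psi_i(\gamma^{3/2}z)^{-1}.
$$
Drinfeld's relations become \eqref{AA}--\eqref{ef} and \eqref{serre}, with signed $q_i$-binomial coefficients $C_\prec$. These form a Serre system. To see it, multiply \eqref{serre} by $\prod_{a\ne b}\pi_{ab}$ on a Verma module, and use that $\Phi\neq0$ and that $\cR$ is now a domain. Thus every highest weight $\mathbf U$-module carries a system of currents. Modulo $\hbar$, the fields $e_i$, $f_i$, $A_i^++A_i^-$ are the classical currents.

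\section{Smooth representations of $U_\hbar(\G)$}

\subsection{The local relations and the main theorem}
Let $V=\bigoplus_{p\ge0}V_p$ be the universal affine vertex algebra of $\A$ over $\CC[K]$, graded by conformal weight, and let $V^k=V/(K-k)V$. By \eqref{jump} and Lemma \ref{fields}, a smooth $\G$-module structure on $M$ is the same as a compatible family of actions of $V$ on the quotients $M/\hbar^nM$.

Consider the following relations on elements $E_i,F_i,H_i$ of a vertex algebra over $\CC[K,\hbar]/(\hbar^n)$. The sign $\doteq$ means equality of polar parts in $x$. The letter $X$ stands for $E$ (upper sign) or $F$ (lower sign). Divisions by $\hbar$ are performed before truncation.
\begin{gather}
Y(H_i,x)H_j\doteq\frac{t_{ij}(x-K\hbar)-t_{ij}(x+K\hbar)}{2\hbar}\,\vac,\label{L1}\\
Y(H_i,x)X_j\doteq\pm\frac{t_{ij}(x)+t_{ij}(x-K\hbar)}{2}\,X_j,\label{L2}\\
s_{ij}(x)\,Y(X_i,x)X_j\doteq0,\label{L3}\\
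g_{ij}(x)\,Y(E_i,x)F_j\doteq\frac{\delta_{ij}}\hbar\Big(\frac{\vac}{x}-\frac{\exp(-\hbar H_{i(-1)})\vac}{x+K\hbar}\Big),\label{L4}\\
\on{res}_{x_1,\dots,x_m}\ \prod_{a<b}\frac{s_{ii}(x_a-x_b)}{x_a-x_b}\prod_a\frac{s_{ij}(x_a)}{x_a-c_a\hbar}\ Y(X_i,x_1)\cdots Y(X_i,x_m)X_j=0.\label{L5}
\end{gather}
In \eqref{L5} we take $i\ne j$, with $m$ and $c_a$ as above, and expand powers of $x_a-x_b$ in $x_b$. These \emph{local relations} do not involve the curve.

Given fields $E_i(z),F_i(z),H_i(z)$, define $A_i^\pm,e_i,f_i$ by
\begin{equation}\label{subst}
H_i=\frac{1+\sigma}2A_i^++A_i^-,\qquad e_i(z)=K_i^+(z)^{1/2}E_i(z),\qquad f_i(z)=K_i^+(z)^{1/2}F_i(z),
\end{equation}
where $(A_i^+)$ takes values in $\Lambda_\hbar$ and $(A_i^-)$ in $R^I[[\hbar]]$. This determines $A_i^\pm$ uniquely, by \eqref{split} and because $(1+\sigma)/2$ is invertible and preserves $R$-valued fields. These $A_i^\pm$ satisfy \eqref{types}, and they determine the operators $h_i^+[r]$ and $h_i^-[\lambda]$.

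\begin{thm}\label{main}
Let $\A$ be a simple Lie algebra. There are elements
$$
E_i=\bar e_i+O(\hbar),\qquad F_i=\bar f_i+O(\hbar),\qquad H_i=\bar h_i+O(\hbar)
$$
of $\prod_{p\ge0}\hbar^pV_{p+1}$ which satisfy the local relations and have the following property for every choice of $(\Sigma,\omega,S,\Lambda,\tau)$.

If $M$ is a smooth $\G$-module, then formulas \eqref{subst}, applied to the fields $E_i(z),F_i(z),H_i(z)$ on $M$, make $M$ a smooth $U_\hbar(\G)$-module with the same action of $K$. The resulting functor
$$
\mathcal Q:\{\text{smooth $\G$-modules}\}\longrightarrow\{\text{smooth $U_\hbar(\G)$-modules}\}
$$
is an isomorphism of categories. In particular it is an isomorphism at each level $k\in\CC$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Removing the Green kernel}

\begin{prop}\label{local}
{\rm(a)} For any system of currents, the fields $E_i,F_i,H_i$ given by \eqref{subst} are pairwise local and satisfy the local relations modulo each $\hbar^n$.

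{\rm(b)} For the kernels of a curve, \eqref{subst} is a bijection between such families of fields on $M$ and smooth $U_\hbar(\G)$-module structures on $M$.
\end{prop}

\begin{proof}
Let us begin with the Cartan relations. Given \eqref{AA}, relations \eqref{Ae} and \eqref{Af} are equivalent to
\begin{equation}\label{AX}
\begin{gathered}
{[A_i^+(z),X_j(w)]}=\pm\ell_{ij}(z,w)X_j(w),\\
[A_i^-(z),X_j(w)]=\pm\Big(\frac{1+\sigma_z}2\ell_{ji}(w,z)\Big)X_j(w).
\end{gathered}
\end{equation}
Since $\sigma_z\sigma_w\delta=\delta$, \eqref{ell} gives
\begin{equation}\label{RR}
(\sigma_z\sigma_w-1)\ell_{ij}(z,w)=(1-\sigma_z\sigma_w)\ell_{ji}(w,z).
\end{equation}
Put $B_i=\frac{1+\sigma}2A_i^+$ and $\mathsf D=(1+\sigma_z)(1-\sigma_w)/(2\hbar)$. Then \eqref{AA} gives
\begin{equation}\label{AH}
[B_i(z),H_j(w)]=\mathsf D\,\ell_{ij}(z,w),\qquad [A_i^-(z),H_j(w)]=\mathsf D\,\ell_{ji}(w,z).
\end{equation}
Therefore \eqref{AA} and \eqref{AX} imply
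$$
[H_i(z),H_j(w)]=\frac{\sigma_z-\sigma_w}{2\hbar}T_{ij}\delta,\qquad
[H_i(z),X_j(w)]=\pm\Big(\frac{1+\sigma_z}2T_{ij}\delta\Big)X_j(w).
$$
By \eqref{jump}, these equations say that the fields involved are local and satisfy \eqref{L1}, \eqref{L2}.

For a curve, they also imply \eqref{AA} and \eqref{AX}. Indeed, each right side in \eqref{AA} and \eqref{AX} is $\Lambda_\hbar$-valued in the variable of any $A^+$, and $R$-valued in the variable of any $A^-$. For $[A^-,A^-]$ this uses \eqref{RR}. The left sides have the same property. So the claim follows from the uniqueness of the decomposition of $H$, applied in each variable.

From now on assume \eqref{AA} and \eqref{AX}. We show that the remaining relations on the two sides are equivalent. The operator series $N=K_i^+(z)^{-1/2}K_j^+(w)^{-1/2}$ is regular and invertible, and
$$
Ne_i(z)e_j(w)=q_{ji}(w,z)^{-1/2}E_i(z)E_j(w),\qquad Nf_i(z)f_j(w)=q_{ji}(w,z)^{1/2}F_i(z)F_j(w).
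$$
Hence both relations \eqref{ee} take the form
$$
\pi_{ij}(z,w)q_{ji}(w,z)^{-1/2}X_i(z)X_j(w)=\pi_{ij}(z,w)q_{ij}(z,w)^{1/2}X_j(w)X_i(z).
$$
The two scalar factors are the two expansions of an invertible meromorphic series. By Lemma \ref{kernels}, its germ is $s_{ij}(x)$ times a unit of $\cK[[x,\hbar]]$. So \eqref{ee} is equivalent to the locality of $X_i,X_j$ together with \eqref{L3}.

Next, move all factors $(K^+)^{-1/2}$ to the left in $X_i(z_1)\cdots X_i(z_m)X_j(w)$, and use \eqref{Phi} and Lemma \ref{fields}. We find that
$$
\prod_{a<b}\frac{s_{ii}(x_a-x_b)}{x_a-x_b}\prod_as_{ij}(x_a)\ Y(X_i,x_1)\cdots Y(X_i,x_m)X_j
$$
is $\Phi(w,e^{x_1\pa}w,\dots,e^{x_m\pa}w)$ multiplied on the left by an invertible power series in the $x_a$. The residue in \eqref{L5} is the value of this expression at $x_a=c_a\hbar$. By Lemma \ref{wheel}, \eqref{L5} is equivalent to \eqref{serre}.

Let us turn to \eqref{ef}. Put $\Gamma_t=e^{-t\hbar B_i}e^{-t\hbar A_i^-}$, which is a field by \eqref{types}. After multiplication by $N$, relation \eqref{ef} reads
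$$
q_{ji}(w,z)^{-1/2}E_i(z)F_j(w)-q_{ij}(z,w)^{1/2}F_j(w)E_i(z)=\frac{\delta_{ij}}\hbar\big(\delta-(\sigma_w\delta)\,\Gamma_1(w)\big).
$$
Put $\nu(w)=\rho_{ii}(w,-K\hbar)$. By \eqref{jump} and Lemma \ref{kernels}, the last relation is equivalent to the locality of $E_i,F_j$ together with
$$
g_{ij}(x)Y(E_i,x)F_j\doteq\frac{\delta_{ij}}\hbar\Big(\frac\vac x-\frac{e^{\hbar\nu/2}\Gamma_1}{x+K\hbar}\Big).
$$
It remains to prove that
\begin{equation}\label{exp}
\exp(-\hbar H_{i(-1)})\vac=e^{\hbar\nu/2}\Gamma_1 .
\end{equation}
By \eqref{AH},
$$
H_i(z)\Gamma_t(w)=B_i(z)\Gamma_t(w)+\Gamma_t(w)A_i^-(z)-t\hbar\big(\mathsf D\,\ell_{ii}(w,z)\big)\Gamma_t(w).
$$
The first two terms are regular, and their sum at $z=w$ is $-\hbar^{-1}d\Gamma_t/dt$. The series $t_{ii}$ contributes only negative powers of $x$ to the germ of $\hbar\mathsf D\,\ell_{ii}(w,z)$. By \eqref{rho}, the constant term of this germ is therefore
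$$
\tfrac12\big(\rho_{ii}(w,0)+\rho_{ii}(w,-K\hbar)-\rho_{ii}(\sigma w,K\hbar)-\rho_{ii}(\sigma w,0)\big)=\nu(w).
$$
Thus $d\Gamma_t/dt=-\hbar H_{i(-1)}\Gamma_t-t\hbar\nu\,\Gamma_t$. Since $H_{i(-1)}$ commutes with multiplication by scalar functions, we get $e^{t^2\hbar\nu/2}\Gamma_t=\exp(-t\hbar H_{i(-1)})\vac$. This proves \eqref{exp}.
\end{proof}

\subsection{Flatness}
Let $\cV_n$ be the vertex algebra over $\CC[K,\hbar]/(\hbar^n)$ with generators $E_i,F_i,H_i$ and the local relations. These relations bound the orders of locality of the generators, so $\cV_n$ exists as a quotient of a free vertex algebra \cite{Ro}. We have $\cV_{n+1}/\hbar^n\cV_{n+1}=\cV_n$. The relations are homogeneous for
$$
\deg E_i=\deg F_i=\deg H_i=1,\qquad\deg\hbar=-1,\qquad\deg K=0,
$$
where $\deg(u_{(p)}v)=\deg u+\deg v-p-1$. So $\cV_n$ is graded. The next lemma is a form of the classical current presentation of an affine Lie algebra.

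\begin{lemma}\label{classical}
The morphism $\cV_1\to V$ sending $E_i,F_i,H_i$ to $\bar e_i,\bar f_i,\bar h_i$ is an isomorphism.
\end{lemma}

\begin{proof}
At $\hbar=0$ the relations say that the products of index $p\ge0$ of the pairs $(H_i,H_j)$, $(H_i,X_j)$, $(E_i,F_j)$ are as in $V$, that $X_{i(p)}X_j=0$ for $p\ge1$, and that $X_{i(0)}^mX_j=0$ for $i\ne j$. Skew-symmetry gives the products in the opposite order, and also $X_{i(0)}X_i=0$. By Serre's theorem, the zero modes define an action of $\A$ on $\cV_1$ by derivations.

The $\A$-submodule generated by the generators is
$$
P=\sum_i\big(U(\mathfrak n_+)E_i+\CC H_i+U(\mathfrak n_-)F_i\big).
$$
It is integrable and its weights lie in the root lattice, so each of its simple summands has a nonzero vector of weight zero. The surjection $P\to\A\subset V$ is injective in weight zero. Hence $P\cong\A$.

For $p\ge1$, the map $P\otimes P\to\cV_1$ sending $\xi\otimes\eta$ to $\xi_{(p)}\eta-\delta_{p1}K(\xi,\eta)\vac$ is $\A$-equivariant and kills $E_i\otimes F_i$. If $\alpha_i$ is long, this tensor is the product of a highest and a lowest vector for some Borel subalgebra, so it generates $P\otimes P$. Thus $P$ satisfies the defining relations of $V$, which gives the inverse morphism.
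\end{proof}

We now use the following theorem of Etingof and Kazhdan \cite[Theorem 4.2]{EK}.

\smallskip
\noindent(EK) \emph{There is a tensor equivalence $\mathbb F$ from the category $\mathcal O$ of the affine Kac--Moody algebra of $\A$, on topologically free $\CC[[\hbar]]$-modules, to the category $\mathcal O$ of $\mathbf U$. It is isomorphic to the identity on the underlying weight-graded $\CC[[\hbar]]$-modules, and it takes Verma modules to Verma modules.}
\smallskip

Put $M_k=\mathbb F(V^k[[\hbar]])$. This is a highest weight module with the character of $V^k$. Hence $M_k/\hbar M_k$ is a quotient of $V^k$ with the same character, and so equals $V^k$. By Section \ref{affine} and Proposition \ref{local}(a), $\cV_n$ acts on $M_k/\hbar^nM_k$, with $\pa=z\,d/dz$.

\begin{lemma}\label{flat}
The action of $V^k$ on $M_k/\hbar M_k$ is faithful. For every $n\geq1$ the sequence
$$
0\to V\xrightarrow{\ \hbar^n\ }\cV_{n+1}\to\cV_n\to0
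$$
is exact. In particular each $\cV_n$ is free over $\CC[K]$.
\end{lemma}

\begin{proof}
For $\xi\in\A$ and $p\geq 0$, the field $(\xi_{(-p-1)}u)(z)$ is the normally ordered product of $\pa^p\xi(z)/p!$ and $u(z)$, plus a $\cK$-linear combination of the fields $(\xi_{(l)}u)(z)$ with $l\ge0$. So for $u=\xi^1_{(-p_1-1)}\cdots\xi^r_{(-p_r-1)}\vac$, the leading PBW term of $u(z)\vac$ is
$$
\prod_a\pa^{p_a}\xi^a_+(z)/p_a!,\qquad\text{where }\ \xi_+(z)=\sum_{l>0}\xi[z^{-l}]z^l .
$$
The series $\pa^p\xi_+(z)$, for $\xi$ in a basis of $\A$, are algebraically independent. Indeed, the $\xi_+$ can be specialized to polynomials with arbitrary jets at $z=1$. This proves faithfulness.

Suppose that $\hbar^n\wt u=0$, where $\wt u\in\cV_{n+1}$ lifts $u\in V$. Since $M_k$ is topologically free, $u$ acts by zero on $M_k/\hbar M_k$. So $u$ vanishes in $V^k$ for every $k$, and $u=0$.
\end{proof}

\subsection{The critical level}
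Put $\kappa=K+h^\vee$ and $V^c=V/\kappa V$. An element $u$ of a vertex algebra is \emph{central} if $u_{(p)}=0$ for all $p\geq0$, or equivalently if $v_{(p)}u=0$ for all $v$ and all $p\ge0$. Let $\zz$ be the centre of $V^c$. It is a commutative graded algebra with finite-dimensional components, and it equals the endomorphism algebra of the module $V^c$ over $\A((t))\oplus\CC K$; see \cite[Chapter 3]{Fr}.

\begin{lemma}\label{commute}
If $u,v\in\cV_{n+1}/\kappa\cV_{n+1}$ are central modulo $\hbar^n$, then $u_{(p)}v=0$ for all $p\ge0$.
\end{lemma}

\begin{proof}
Let $M=M_{-h^\vee}$, and let $\mathbf U'\subset\mathbf U$ be the subalgebra without the grading element. Let $Z=\bigoplus_pZ_p$, where $Z_p$ consists of the $\mathbf U'$-endomorphisms of $M$ of degree $p$. A shift of the grading is a tensor product with a module of rank one, so $\mathbb F$ commutes with it. Hence $Z\cong\bigoplus_p\zz_p[[\hbar]]$ as an algebra, and $Z$ is commutative.

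The reduction map $Z_p/\hbar Z_p\to\zz_p$ is injective, so it is bijective by dimension. It follows that every $\mathbf U'$-endomorphism of $M/\hbar^nM$ lifts to $Z$: subtract a lift of its reduction modulo $\hbar$, divide by $\hbar$, and use induction on $n$.

Let $\alpha$ and $\beta$ be coefficients of the fields $u(z)$ and $v(z)$ on $M/\hbar^{n+1}M$. Modulo $\hbar^n$ they commute with all $E_i(z),F_i(z),H_i(z)$. In Section \ref{affine}, $A_i^+$ and $A_i^-$ are series in $z$ and $z^{-1}$ with the same constant term, so their coefficients are multiples of those of $H_i$. Thus $\alpha$ and $\beta$ commute with $\mathbf U'$ modulo $\hbar^n$. Choose $\alpha',\beta'\in Z$ congruent to them modulo $\hbar^n$. Elements of $Z$ commute with each other and with all fields coming from $\cV_{n+1}$. Therefore
$$
[\alpha,\beta]=[\alpha-\alpha',\beta-\beta'],
$$
and this vanishes because $2n\ge n+1$. By \eqref{jump}, the field of $u_{(p)}v$ is zero for $p\ge0$. Since $u_{(p)}v\in\hbar^nV^c$, Lemma \ref{flat} gives $u_{(p)}v=0$.
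\end{proof}

The second result that we quote is \cite[Theorem 6.3]{FG}.

\smallskip
\noindent(FG) \emph{Consider the smooth modules over $\A((t))\oplus\CC K$ at the critical level, on which the action of $\A[[t]]$ integrates to the corresponding group, and on which $u_{(p)}=0$ for all $u\in\zz$ and $p\ge0$. The functor of $\A[[t]]$-invariants is an equivalence from this category to the category of $\zz$-modules. In particular it is exact.}
\smallskip

In \cite{FG} the last condition on modules is stated as follows: the centre of the completed enveloping algebra acts through its quotient $\zz$. The two forms agree by the Feigin--Frenkel description of that centre \cite[Chapter 4]{Fr}.

Let $\Omega=\frac12\sum_a\xi_{a(-1)}\xi^a\in V_2$ be the Segal--Sugawara vector, where $\xi_a,\xi^a$ are dual bases of $\A$. For $p\ge-1$ we have $\Omega_{(p+1)}=\kappa L_p$, with $\CC[K]$-linear operators $L_p$ on $V$. Here $L_{-1}=\pa$, $L_0$ is the grading operator, and $[L_p,\xi_{(l)}]=-l\,\xi_{(p+l)}$. In particular $L_1$ preserves $\zz$.

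\begin{lemma}\label{lift}
Suppose that $\cV_n$ is identified with $V[\hbar]/(\hbar^n)$ as a graded vertex algebra over $\CC[K,\hbar]$, compatibly with $\cV_1=V$. Then $\Omega\in\cV_n$ has a lift $\wt\Omega\in\cV_{n+1}$ of degree $2$ which is central modulo $\kappa$.
\end{lemma}

\begin{proof}
Take any lift $\wt\Omega$ of degree $2$ and work modulo $\kappa$. For $u\in V^c$ and $p\ge0$, define $\theta_p(u)\in V^c$ by
$$
\wt u_{(p)}\wt\Omega=\hbar^n\theta_p(u),
$$
where $\wt u$ is any lift of $u$. This is well defined because $\wt\Omega$ is central modulo $\hbar^n$. Every $u\in\zz$ has a lift which is central modulo $\hbar^n$, so $\theta_p(\zz)=0$ by Lemma \ref{commute}.

The commutator formula gives $\xi_{(p)}\theta_l(\eta)-\eta_{(l)}\theta_p(\xi)=\theta_{p+l}([\xi,\eta])$ for $\xi,\eta\in\A$. So the rule $\xi_{(p)}v=\theta_p(\xi)$ makes $V^c\oplus\CC v$ an $\A[[t]]$-module. Induce it at the critical level, and push out along the action map $\on{Ind}V^c\to V^c$. We obtain an extension
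$$
0\to V^c\to\cE\to V^c\to0
$$
in which $v$ maps to $\vac$. With $\deg v=n+2$, the module $\cE$ is nonnegatively graded with finite-dimensional components. Hence it is smooth, and the action of $\A[[t]]$ integrates.

We claim that $u_{(p)}v=\theta_p(u)$ for all $u\in V^c$ and $p\ge0$. This follows by induction on the length of $u$ from the identity
$$
(\xi_{(r)}u)_{(p)}=\sum_{l\ge0}(-1)^l\binom rl\big(\xi_{(r-l)}u_{(p+l)}-(-1)^ru_{(r+p-l)}\xi_{(l)}\big),
$$
applied to $v$ and to $\wt\Omega$, since the rightmost modes have nonnegative indices. For $u\in\zz$ and $p\ge0$, the operator $u_{(p)}$ is central and kills both $V^c$ and $v$. So it kills $\cE$.

By (FG), there is $u_0\in V^c$ such that $v-u_0$ is $\A[[t]]$-invariant. We may take $u_0$ of degree $n+2$. Then $\theta_p(u)=u_{(p)}u_0$ for all $u$ and all $p\geq0$. Lift $u_0$ to $V_{n+2}$ and replace $\wt\Omega$ by $\wt\Omega-\hbar^nu_0$.
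\end{proof}

\subsection{End of the proof}
If $u$ is central modulo $\kappa$, then $\kappa^{-1}u_{(0)}$ is a derivation. This is the usual construction behind the Poisson structure on $\zz$ (see \cite{Fr}). It accounts for all derivations of positive degree.

\begin{lemma}\label{der}
Let $D$ be a $\CC[K]$-linear derivation of $V$ of degree $d>0$. Then $\kappa D=u_{(0)}$ for some $u\in V_{d+1}$ which is central modulo $\kappa$.
\end{lemma}

\begin{proof}
Put $v=D\Omega\in V_{d+2}$. Then $v_{(p)}=\kappa[D,L_{p-1}]$ for $p\ge0$. So $v$ is central modulo $\kappa$, $v_{(0)}=0$ and $v_{(1)}=-d\kappa D$. The commutator formula gives
$$
0=[L_1,v_{(0)}]=(\pa v)_{(2)}+2(L_0v)_{(1)}+(L_1v)_{(0)}=2(d+1)v_{(1)}+(L_1v)_{(0)}.
$$
Take $u=L_1v/(2d(d+1))$.
\end{proof}

\begin{prop}\label{rigid}
There are compatible isomorphisms $\cV_n\cong V[\hbar]/(\hbar^n)$ of graded vertex algebras over $\CC[K,\hbar]$, extending that of Lemma \ref{classical}.
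\end{prop}

\begin{proof}
Assume that the isomorphism is constructed for $n$, and take $\wt\Omega$ from Lemma \ref{lift}. By Lemma \ref{flat}, $\kappa$ is not a zero divisor in $\cV_{n+1}$. So the operators $\kappa^{-1}\wt\Omega_{(p)}$, $p\ge0$, are defined, and they reduce to $L_{p-1}$ modulo $\hbar^n$. In particular $\kappa^{-1}\wt\Omega_{(0)}=\pa+\hbar^nD$, where $D$ is a derivation of $V$ of degree $n+1$. Subtract from $\wt\Omega$ the element $\hbar^nu$ given by Lemma \ref{der}. Then $\wt\Omega$ keeps its properties, and now $\wt\Omega_{(0)}=\kappa\pa$.

Put $L=\kappa^{-1}\wt\Omega_{(1)}$. By the commutator formula, for all $v\in\cV_{n+1}$,
$$
[L,v_{(p)}]=(Lv)_{(p)}+(\pa v)_{(p+1)}=(Lv)_{(p)}-(p+1)v_{(p)}.
$$
The operator $\deg$ satisfies the same identity. So $\nabla=L-\deg$ is a $\CC[K]$-linear derivation of $\cV_{n+1}$ which preserves degrees. Since $\deg\hbar=-1$, it acts on $\hbar^l\cV_{n+1}/\hbar^{l+1}\cV_{n+1}$ by the scalar $l$. Hence $\on{Ker}\nabla$ is a graded vertex subalgebra which maps isomorphically onto $V$. By Lemma \ref{flat}, its inclusion extends to an isomorphism $V[\hbar]/(\hbar^{n+1})\to\cV_{n+1}$. Modulo $\hbar^n$ we have $\nabla=\hbar\,d/d\hbar$, so this isomorphism lifts the previous one.
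\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_i,F_i,H_i\in V[[\hbar]]$ be the images of the generators under the isomorphisms of Proposition \ref{rigid}. They have the stated form, since they have degree $1$. Let $M$ be a topologically free module with an operator $K$. By Proposition \ref{local} and Lemma \ref{fields}, smooth $U_\hbar(\G)$-module structures on $M$ correspond bijectively to compatible actions of $\cV_n$ on $M/\hbar^nM$. By Proposition \ref{rigid}, these are the compatible actions of $V$, that is, the smooth $\G$-module structures.

A linear map which intertwines some local fields also intertwines the fields which they generate, and those obtained by \eqref{subst} in either direction. So the two categories have the same morphisms.
\end{proof}

\begin{remark}
The ring structure of $R$ was not used. The theorem holds for any $\pa$-stable Lagrangian complement $R$ of $\Lambda$. For example, it applies to $\cK=\CC((z))$, $\omega=dz$, $R=z^{-1}\CC[z^{-1}]$, which gives the relations of the Yangian double with currents expanded at $z=0$.
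\end{remark}

\section{Integrable and basic representations}

\subsection{Consequences of the main theorem}
Call a $\G$-module \emph{integrable} if all elements $\xi\otimes z_s^l$, with $\xi$ a root vector, act locally nilpotently.

\begin{cor}\label{cor}
{\rm(a)} Every smooth $\G$-module $M_0$ over $\CC$, of any level, is the reduction modulo $\hbar$ of the $U_\hbar(\G)$-module $\mathcal Q(M_0[[\hbar]])$. This applies to tensor products over $S$ of highest weight or Wakimoto modules of a common level.

{\rm(b)} If $M_0$ is integrable of positive integer level, then every smooth $U_\hbar(\G)$-module of that level with reduction $M_0$ is isomorphic to $\mathcal Q(M_0[[\hbar]])$.

{\rm(c)} At level $-h^\vee$, the whole centre of the completed enveloping algebra of $\G$ acts functorially by endomorphisms of smooth $U_\hbar(\G)$-modules, deforming its classical action.
\end{cor}

\begin{proof}
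Parts (a) and (c) are immediate. For (b), write the module as $\mathcal Q(M)$. Each $M/\hbar^nM$ is a smooth integrable $\G$-module. Such modules of positive integer level over an affine Lie algebra are direct sums of irreducible highest weight modules \cite[Theorem 3.7]{DLM}. Applying this at each point of $S$ in turn, we see that $M/\hbar^nM$ is semisimple over $\G$. So there are compatible $\G$-linear sections $M_0\to M/\hbar^nM$, and $M\cong M_0[[\hbar]]$.
\end{proof}

\subsection{Free fields at level one}
Let $\A$ be simply laced, with root lattice $Q$ and Cartan subalgebra $\mathfrak h$. By \cite{FK}, the simple quotient of $V^1$ is the lattice vertex algebra $V_Q$; let $\varepsilon$ be its cocycle. Let $M_0$ be a tensor product over $S$ of integrable level one Fock modules. The square of the current of a highest root vector vanishes on $M_0$, so the action of $V^1$ factors through $V_Q$.

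For $\beta(y)=\sum_p\beta_py^p\in Q+y\,\mathfrak h[[y]]$ put
$$
e^\beta=\exp\Big(\sum_{p\ge1}\hbar^p(p-1)!\,\beta_{p(-p)}\Big)e^{\beta_0}\in V_Q[[\hbar]].
$$
This is the normally ordered exponential of $\beta(\hbar\pa)$ applied to the free field. Let $\mathbf A$ be the Cartan matrix, and set
$$
c=\cosh(y/2),\qquad \mathbf P=\big(c+2c(c-1)\mathbf A^{-1}\big)^{1/2}=1+O(y^2),\qquad \beta^i(y)=\sum_j\mathbf P_{ij}(y)\,\alpha_j .
$$

\begin{prop}
The elements
$$
E_i=e^{\beta^i},\qquad F_i=\varepsilon(\alpha_i,-\alpha_i)\,e^{-\beta^i},\qquad
H_i=\frac{1-q^{-\pa}}{\hbar\pa}\sum_j\mathbf P_{ij}(\hbar\pa)\,\alpha_{j(-1)}\vac
$$
satisfy the local relations with $K=1$. Hence, for every curve and every $S$, formulas \eqref{subst} make $M_0[[\hbar]]$ a level one $U_\hbar(\G)$-module.
\end{prop}

\begin{proof}
By Wick's formula, $Y(e^\beta,x)e^{\beta'}$ is the normally ordered product multiplied by
$$
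\varepsilon(\beta_0,\beta_0')\exp\big((\beta(y),\beta'(-y))\log x\big),\qquad y=\hbar\,d/dx .
$$
For several factors there is one such scalar for each pair. The matrix $\mathbf P$ is symmetric, is even in $y$, and commutes with $\mathbf A$. So
$$
(\beta^i(y),\beta^j(-y))=\big(c\mathbf A+2c(c-1)\big)_{ij}=\coth(y/2)\sinh(d_{ij}y).
$$
Since $\hbar t_{ij}(x)=2\sinh(d_{ij}y)\log x$, this gives \eqref{L1} and \eqref{L2}.

Up to sign, the scalar factor for the pair $X_i,X_j$ is $x\,s_{ii}(x)$ if $i=j$, is $s_{ij}(x)^{-1}$ if $a_{ij}=-1$, and is $1$ if $a_{ij}=0$. For $E_i,F_j$ it is the inverse. This gives \eqref{L3}, relation \eqref{L4} for $i\ne j$, and \eqref{L5} for $a_{ij}=0$. For $a_{ij}=-1$, the residue in \eqref{L5} is the value of a multiple of $(x_1-x_2)^2-\hbar^2$ at $(x_1,x_2)=(-\hbar/2,\hbar/2)$, so it vanishes.

Finally, $g_{ii}(x)Y(E_i,x)F_i$ is the normally ordered product divided by $x(x+\hbar)$. That product equals $\vac$ at $x=0$ and $\exp(-\hbar H_{i(-1)})\vac$ at $x=-\hbar$. This is \eqref{L4}. The last assertion follows from Proposition \ref{local}(b).
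\end{proof}

For $\A=\mathfrak{sl}_2$ we get $\beta=\cosh(y/2)\,\alpha$. When $S$ is one point, this is a realization by one free field of the basic representations considered in \cite{EPR}. By Corollary \ref{cor}(b), these representations have no other quantization at level one.

\section{Conclusion}

Theorem \ref{main} reduces the smooth representation theory of $U_\hbar(\G)$ to that of affine Lie algebras. The elements $E_i,F_i,H_i$ are constructed order by order, and we have closed formulas only at level one in the simply laced case. It would be useful to find them at other levels.

The parameter $\hbar$ is formal throughout, and we have not considered the coproduct. A natural next question is to describe the tensor structure which $\mathcal Q$ transports to smooth $\G$-modules. This should be relevant to the vertex operators and the qKZB connection in higher genus proposed in \cite{EPR}.

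\end{document}
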